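# The $RO(C_{2^n})$-graded homotopy of $H\underline{\mathbb F}_2$ from the cohomology of an interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Yan's computation of the $RO(C_{2^n})$-graded homotopy of $H\underline{\mathbb F}_2$. The answer is the cohomology of a two-term complex of localizations of one monomial ring. This complex splits, monomial by monomial, into cochain complexes of intervals. All $n^2+2n-2$ of Yan's summands then follow from one rule about the signs of two exponents. We also determine the classes infinitely divisible by each Euler class, and correct three details of the original statement.

## 1. Results and previous work

### Notation

Let $G=C_{2^n}$ with $n\ge1$, and let $H=H\underline{\mathbb F}_2$. For $0\le i\le n-2$, let $L_i=\lambda_i$ be the plane on which a fixed generator $\gamma$ of $G$ rotates by $2\pi/2^{n-i}$. Let $L_{n-1}=\alpha$ be the sign representation. The kernel of $L_i$ is $C_{2^i}$.

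As in [Y], we grade $R=\pi^G_\star H$ on $\mathbb Z\{1,L_0,\dots,L_{n-1}\}$. Nothing is lost. Any other nontrivial irreducible representation is the target of an equivariant map $z\mapsto z^r$, with $r$ odd, from some $\lambda_i$. The induced map of spheres has odd degree on all fixed sets, so it is an equivalence after smashing with $H$.

A representation $V$ of dimension $|V|$ has an Euler class $a_V\in R_{-V}$ and a mod 2 orientation class $u_V\in R_{|V|-V}$. Write $a_i=a_{L_i}$ and $u_i=u_{L_i}$. Put $b_i=a_i$ for $i\le n-2$ and $b_{n-1}=a_\alpha^2$. Define
$$P=\mathbb F_2[a_0,\dots,a_{n-1},u_0,\dots,u_{n-1}]\,/\,(b_iu_k : k<i).$$
Let $D(x)=\bigcap_m x^mR$ be the ideal of classes infinitely divisible by $x$.

To a formal Laurent monomial $\mu=\prod_i a_i^{p_i}u_i^{q_i}$ attach two indices:

- $s$ is the largest $i$ with $p_i\ne0$, where $i=n-1$ is ignored if $p_{n-1}=1$. If there is no such $i$, put $s=-1$.
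- $t$ is the smallest $i$ with $q_i\neq0$. If there is no such $i$, put $t=n$.

By convention $p_{-1}$ and $q_n$ count as positive. Call $\mu$

- **closed** if $s\le t$, $p_s>0$ and $q_t>0$;
- **open** if $s\le t$, $p_s<0$ and $q_t<0$.

The closed monomials with no negative exponent are exactly the nonzero monomials of $P$.

**Theorem 1.**

(a) *The classes $a_i,u_i$ generate a subring of $R$ isomorphic to $P$.*

(b) *$R$ has an $\mathbb F_2$-basis consisting of a class $[\mu]$ of degree $\deg\mu$ for each closed $\mu$, and a class $\Sigma^{-1}\mu$ of degree $\deg\mu-1$ for each open $\mu$.*

(c) *The basis can be chosen so that $[\mu]=\mu$ for the nonzero monomials of $P$, and so that for every $r$ the ideal $D(a_r)$ is spanned by the $[\mu]$ with $s>r$ and the $\Sigma^{-1}\mu$ with $t\ge r$.*

For $n=1$ this gives the familiar cones $\mathbb F_2[a_\alpha,u_\alpha]$ and $\mathbb F_2\{\Sigma^{-1}a_\alpha^{-i}u_\alpha^{-j}\}_{i,j\geq1}$.

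### Yan's form of the answer

Let $U_t$ be the set of Laurent monomials in $u_{t+1},\dots,u_{n-1}$, and let $U_t^-$ consist of those with at least one negative exponent. Let $E=\{1,a_\alpha\}$. In the following list $i,j\ge1$, $k\ge0$ and $l\in\mathbb Z$. Each family is a basis of one summand, with a separate summand for each value of $t$.

**Part (1).** The nonzero monomials of $P$.

**Part (2).** Take parts (2) and (3) for $C_{2^{n-1}}$, raise all indices by one, and multiply by $a_0^l$. The recursion starts at $n=2$, where part (2) is $\Sigma^{-1}a_0^la_\alpha^{-i}u_\alpha^{-j}$.

**Part (3).** There are three blocks.

- $B_1$ has two summands, $a_0^{-j}a_\alpha^{i+1}u_\alpha^k$ and $a_0^{-j}\nu$. Here $\nu$ is a nonzero monomial of $P$ that involves neither $a_0$ nor $u_0$ and is divisible by one of $a_1,\dots,a_{n-2}$.
- $B_2$ consists of $\Sigma^{-1}a_0^{-i}u_t^{-j}\,U_t\,E$, for $0\le t\le n-1$.
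- $B_3$ consists of $a_0^la_1^ju_t^i\,U_t^-\,E$, for $1\le t\le n-2$.

**Part (4).** The families $a_0^ku_t^i\,U_t^-\,E$, for $0\le t\le n-2$.

Let $B_2'$ be the sum of the summands of $B_2$ with $t\ge1$. Let $\varepsilon^*$ be inflation from $G/C_2$, and write $D(a_0,n-1)$ for the ideal $D(a_0)$ of that group.

**Theorem 2** (Yan [Y, Theorem 7 and Remark 2], corrected). *Let $n\ge3$.*

(a) *$R$ is the direct sum of parts (1)–(4), which have $n^2+2n-2$ summands in all. Part (1) is a subring isomorphic to $P$.*

(b) *$D(a_0)$ is the direct sum of $D(a_0)\cap P$ and parts (2) and (3). Thus part (4) consists of the basis elements lying in neither $P$ nor $D(a_0)$.*

(c) *Part (2) lies in $D(a_1)$, and $D(a_1)\subset D(a_0)$. The $a_0$-power torsion of $D(a_1)$ is $B_2'$, and*
$$D(a_1)/B_2'\;\cong\;\varepsilon^*\big(D(a_0,n-1)\big)[a_0^{\pm1}].$$

The statement printed in [Y] differs in three details: the meaning of "positive cone", a missing factor $[u_\alpha]$ in $B_1$, and the description of $D(a_1)$. Section 7 shows by examples that each change is necessary.

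### Previous work

The case $n=1$ goes back to Stong; see Hu–Kriz [HK]. For $n=2$ see Georgakopoulos [Ge].

The only proof of the general statement that I know is Yan's. It inducts on $n$ through the Tate square. It uses the homotopy fixed point spectral sequence, the ring $H^*(G;\mathbb F_2)$, and separate calculations for $n=1,2,3$. A Mackey functor computation shows that a map out of the homotopy orbits vanishes, and each summand is then followed through a connecting map.

With integer coefficients, positive cones were computed by Sikora–Yan [SY] and Basu–Dey [BD]. Ayala–Mazel-Gee–Rozenblyum [AMR] treat all degrees for odd cyclic $p$-groups by Tate gluing. Zhang [Z] recently computed the whole graded Tambara functor of $H\underline{\mathbb Z}$ for cyclic groups, from which the mod 2 groups could be extracted by the coefficient sequence. He writes $H\underline{\mathbb Z}$ as the limit of a zigzag of generalized homotopy fixed point spectra, Tate spectra and a geometric localization, and then computes these terms and the maps between them.

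### What is new

In the proof below, every local term is a localization of the single ring $P$, and every gluing map is a localization map. So the only topological calculation is one cellular argument, which needs no attaching maps. There is no spectral sequence, group cohomology, completion or Tate construction. There is no induction on the group and there are no base cases. To my knowledge, the closed/open rule and the description of all the ideals $D(a_r)$ are also new.

Several ingredients are borrowed:

- The cell structures and the "gold" relations $b_iu_k=0$ are those of Hill–Hopkins–Ravenel [HHR1, HHR2]. We reprove what we need.
- Covering by the loci where $a$ or $u$ is invertible is the method of Balmer–Gallauer's twisted cohomology [BG]; see also Gómez–Miller [GM].
- Our zigzag has the same shape as Zhang's, and likewise comes from nilpotence of Euler classes.
- Splitting a Čech complex by monomials is classical, as in the proof of Hochster's formula [BH, §5.3].

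### Foundations used

The spectrum $H$ is a commutative ring $G$-spectrum. The ring $R$ is commutative, because the commutation signs are units of $R_0=\mathbb F_2$.

For a representation $V$, the group $R_{d-V}$ is the $d$-th homology of the $G$-fixed subcomplex of the reduced cellular complex $\widetilde C_*(S^V;\mathbb F_2)$; see [HHR1, §3]. The class $a_V$ comes from $S^0\subset S^V$. The class $u_V$ is the fundamental cycle, and is the unique class of its degree with nonzero underlying class. Both $a_V$ and $u_V$ are multiplicative in $V$.

## 2. The ring $P$

**Lemma 3.** *The relations $b_iu_k=0$ for $k<i$ hold in $R$. The resulting map $P\to R$ is bijective in every degree $d-V$ with $V=\sum m_iL_i$, all $m_i\ge0$ and $m_{n-1}\ge1$.*

*Proof.* Put $\lambda_{n-1}=2\alpha$, so that $b_i=a_{\lambda_i}$ for every $i$. The map $S^{\lambda_k}\to S^{\lambda_i}$, $z\mapsto z^{2^{i-k}}$, defines a class $f\in R$ with $fa_k=b_i$. Its mapping degree is even, so $fu_k=0$. Hence $b_iu_k=fa_ku_k=0$.

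Write $V=W_1+\dots+W_m$, listing the irreducible summands in order of decreasing index, so that $W_1=\alpha$. Put $V_k=W_1+\dots+W_k$.

Cut $W_k\setminus\{0\}$ into one orbit of rays and, if $|W_k|=2$, one orbit of open sectors. Their stabilizer is $\ker W_k$, which acts trivially on $V_{k-1}$. Their products with $V_{k-1}$ are therefore equivariant cells that build $S^{V_k}$ from $S^{V_{k-1}}$. So the complex $C=\widetilde C_*(S^V;\mathbb F_2)$ has $C_0=\mathbb F_2$, and $C_d$ is a transitive permutation module of even dimension for $1\le d\le|V|$.

Let $Z_d\subset C_d$ be the cycles. Since $C$ is exact below degree $|V|$,
$$\dim Z_0=1,\qquad \dim Z_d=\dim C_d-\dim Z_{d-1}\quad(1\le d\le |V|).$$
So each of these $Z_d$ has odd dimension, and is nonzero. As $G$ is a 2-group, $Z_d$ contains a nonzero fixed vector. It therefore contains the line $C_d^G$. Thus **the differential of $C^G$ is zero**.

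It follows that $R_{d-V}$ is $\mathbb F_2$ for $0\le d\le|V|$ and is zero otherwise. It also follows that $a_{V-V_k}\colon R_{d-V_k}\to R_{d-V}$ is injective, since it is induced by the inclusion of a skeleton.

A monomial of degree $d-V$ has the form $a_{V-U}u_U$ with $U\subset V$. Suppose it is nonzero in $P$. If $U$ contains some $\lambda_j$ with $j\le n-2$, then $V-U$ contains no $\lambda_i$ with $i>j$, and in particular at most one copy of $\alpha$. So the monomial is one of
$$a_{V-V_k}\,u_{V_k}\quad(0\le k\le m),\qquad\quad a_{V-V_k}\,a_\alpha u_{V_k-\alpha}\quad(|W_k|=2).$$
These have $d=|V_k|$ and $d=|V_k|-1$ respectively, so there is exactly one for each $0\le d\le |V|$.

It remains to show that they are nonzero in $R$. By the injectivity above, we only need $u_W\ne0$ and $a_\alpha u_W\ne0$ for a representation $W$. The first is clear. If $a_\alpha u_W=0$, the cofiber sequence $(G/C_{2^{n-1}})_+\to S^0\to S^\alpha$ shows that $u_W$ is a transfer from the subgroup of index two. Its underlying class is then $x+\gamma x$ for some $x\in\mathbb F_2$. This is zero, a contradiction. ∎

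The variable $u_\alpha$ occurs in no relation, so it is not a zero divisor in $P$. Multiplication by $u_\alpha$ moves every homogeneous element of $P$ into the range of Lemma 3. Hence $P\to R$ is injective. This proves **Theorem 1(a)**.

## 3. Gluing

We work with $H$-modules, and all limits and fibers are homotopy limits and fibers. For a homogeneous class $x\in R$, let $H[x^{-1}]$ be the mapping telescope of $x$. For a subset $S$ of the $2n$ generators $a_i,u_i$, let $H[S^{-1}]$ be the smash product over $H$ of the $H[x^{-1}]$ with $x\in S$. These modules form a commutative cube, and $\pi_\star^G H[S^{-1}]=R[S^{-1}]$. For a module $M$, put $M[S^{-1}]=M\wedge_HH[S^{-1}]$.

**Lemma 4.** *For any $H$-module $M$, the class $a_i$ acts invertibly on the fiber $F$ of $M\to M[u_i^{-1}]$. Consequently:*

(i) *$M$ is the pullback of $M[u_i^{-1}]\to M[a_i^{-1},u_i^{-1}]\leftarrow M[a_i^{-1}]$.*

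(ii) *If $u_j$ acts invertibly on $M$, then so does $u_i$ for every $i>j$.*

*Proof.* The class $u_i$ restricts to a unit on $C_{2^i}=\ker L_i$, so $F$ restricts to zero on that subgroup. The unit sphere $S(L_i)$ is built from cells of type $G/C_{2^i}$, so $S(L_i)_+\wedge F\simeq0$. The cofiber sequence $S(L_i)_+\to S^0\to S^{L_i}$ shows that $a_i$ acts invertibly on $F$.

Statement (i) says exactly that $F\to F[a_i^{-1}]$ is an equivalence. In (ii), both $a_i$ and $u_j$ act invertibly on $F$. Since $b_iu_j=0$, we get $F\simeq0$. ∎

Put $S_j=\{a_0,\dots,a_{j-1},u_j,\dots,u_{n-1}\}$ and define
$$X_j=H[S_j^{-1}]\quad(0\le j\le n),\qquad Y_j=H[(S_j\cup S_{j+1})^{-1}]\quad(0\le j<n).$$

**Proposition 5.** *$H$ is the limit of the zigzag*
$$X_0\to Y_0\leftarrow X_1\to Y_1\leftarrow\cdots\to Y_{n-1}\leftarrow X_n .$$

*Proof.* Let $M_j=H[a_0^{-1},\dots,a_{j-1}^{-1}]$, so that $M_0=H$ and $M_n=X_n$. By Lemma 4(ii), $M_j[u_j^{-1}]\simeq X_j$ and $M_{j+1}[u_j^{-1}]\simeq Y_j$. So Lemma 4(i) gives
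$$M_j\simeq X_j\times_{Y_j}M_{j+1}.$$
In the cube of localizations, $M_{j+1}\to Y_j$ factors through $X_{j+1}$. Substitute these pullbacks into one another for $j=0,\dots,n-1$. ∎

For every $i$, the set $S_j$ contains $a_i$ or $u_i$. Multiplying by a high power of the product of its elements therefore moves any degree into the range of Lemma 3. Hence
$$A_j:=\pi^G_\star X_j=P[S_j^{-1}],\qquad T_j:=\pi^G_\star Y_j=P[(S_j\cup S_{j+1})^{-1}].$$

Proposition 5 gives a fiber sequence $H\to\bigoplus X_j\to\bigoplus Y_j$. On homotopy, its second map is
$$\delta\colon\bigoplus_{j=0}^nA_j\longrightarrow\bigoplus_{j=0}^{n-1}T_j,\qquad (\delta x)_j=x_j+x_{j+1}.$$
We obtain an exact sequence of $P$-modules
$$0\longrightarrow\Sigma^{-1}\operatorname{coker}\delta\longrightarrow R\longrightarrow\ker\delta\longrightarrow0. \tag{$*$}$$

## 4. Each monomial gives an interval

The rings $A_j$ and $T_j$ have only monomial relations. So each has a basis of Laurent monomials, and each localization map sends a basis monomial to itself or to zero. We now list these bases.

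In $T_j$, the relations $b_iu_k=0$ become
$$b_i=0\ \ (i>j),\qquad u_k=0\ \ (k<j).$$
So $\mu$ is a basis element of $T_j$ exactly when $s\le j\le t$.

In $A_j$, the relations become
$$b_i=0\ \ (i>j),\qquad u_k=0\ \ (k<j-1),\qquad b_ju_{j-1}=0,$$
where the last is omitted for $j=0$ and $j=n$. Neither $a_j$ nor $u_{j-1}$ is inverted. A basis monomial contains neither $b_j$ nor $u_{j-1}$, or only the first, or only the second. So $\mu$ is a basis element of $A_j$ exactly when $s\le t$ and, respectively,
$$s<j\le t,\qquad\text{or}\qquad j=s\text{ and }p_s>0,\qquad\text{or}\qquad j=t+1\text{ and }q_t>0.$$

Place $A_j$ at the vertex $j$ of the segment $[0,n]$, and $T_j$ on the open edge $(j,j+1)$. A monomial with $s>t$ occurs nowhere. For the others we have shown:

> A monomial with $s\le t$ occurs exactly on the interval from $s$ to $t+1$, intersected with $[0,n]$. This interval contains its left endpoint if and only if $p_s>0$, and its right endpoint if and only if $q_t>0$.

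Thus $\delta$ is the direct sum, over monomials with $s\le t$, of the incidence maps
$$\mathbb F_2\{\text{vertices of the interval}\}\longrightarrow\mathbb F_2\{\text{edges of the interval}\},$$
which send a vertex to the sum of its adjacent edges. There are three cases.

- **Closed interval.** The map is onto. Its kernel is spanned by the sum $c(\mu)$ of all the vertices.
- **Half-open interval.** The map is bijective.
- **Open interval.** The map is injective. Its cokernel is one-dimensional, and every edge represents the generator.

For open $\mu$, let $\Sigma^{-1}\mu\in R$ be the image of this generator under $(*)$. For closed $\mu$, let $[\mu]\in R$ be any homogeneous lift of $c(\mu)$. Thus $[\mu]$ maps to $\mu$ in each $A_j$ where $\mu$ occurs, and to zero in the others. By $(*)$, these classes form a basis of $R$. This proves **Theorem 1(b)**. ∎

## 5. Divisibility

First we show that
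$$D(a_r)=\{x\in R: u_r^mx=0\text{ for some }m\}. \tag{$**$}$$
A class killed by a power of $u_r$ lifts to the fiber of $H\to H[u_r^{-1}]$, so it lies in $D(a_r)$ by Lemma 4. Conversely, let $x\in D(a_r)$ have degree $V$, and write $x=a_r^my$ with $y$ homogeneous. Then $u_r^my\in R_{V+m|L_r|}$. This group is zero for large $m$, since $S^V$ is a finite spectrum and $H$ is Eilenberg–Mac Lane. So $u_r^mx=0$.

*Proof of Theorem 1(c).* We first choose the basis so that the listed classes lie in $D(a_r)$.

- Let $\mu$ be open with $t\ge r$. Then $\Sigma^{-1}\mu$ comes from $T_t$, where $a_r$ is invertible.
- Let $\mu$ be a nonzero monomial of $P$, and take $[\mu]=\mu$. For $r<s$ we have $u_r\mu=0$, so $(**)$ applies.
- Let $\mu$ be any other closed monomial with $s\ge1$. The fiber of $\bigoplus_{j\ge s}X_j\to\bigoplus_{j\ge s-1}Y_j$ maps to $H$. The cocycle $c(\mu)$ is supported on vertices $j\ge s$, so it lifts to this fiber. Take $[\mu]$ to be the image of such a lift. Every $a_r$ with $r<s$ acts invertibly on the fiber, so $[\mu]\in D(a_r)$.

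It remains to show that no nonzero combination of the other basis elements lies in $D(a_r)$.

If $\mu$ is closed with $s\le r$, then $u_r\mu$ is closed with the same $s$. The product $u_rc(\mu)$ is nonzero at the vertex $\max(s,0)$, where $u_r$ is invertible. It is a cocycle in the summand indexed by $u_r\mu$, so it equals $c(u_r\mu)$.

If $\mu$ is open with $t<r$, then $u_r\mu$ is open with the same $s$ and $t$. Representing both on the edge $T_t$ gives $u_r\Sigma^{-1}\mu=\Sigma^{-1}(u_r\mu)$.

Now let $x$ be a combination of these two kinds of basis elements, and suppose $u_r^mx=0$. Projecting to $\ker\delta$ shows that no $[\mu]$ occurs in $x$. The second formula then shows that $x=0$. By $(**)$, the proof is complete. ∎

## 6. Proof of Theorem 2

For $n\geq2$, sort the basis of Theorem 1 as follows.

| Type | Condition | Part |
|---|---|---|
| closed | no negative exponent | (1) |
| closed | $s\le0$, some exponent is negative | (4) |
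| closed | $s\ge1$, $p_0$ is the only negative exponent | $B_1$ |
| closed | $s=1$, some exponent other than $p_0$ is negative | $B_3$ |
| closed | $s\ge2$, some exponent other than $p_0$ is negative | (2) |
| open | $s=0$ | $B_2$ |
| open | $s\ge1$ | (2) |

The rows are disjoint and exhaustive. We check that they match the list in Section 1.

The rows for (1) and $B_2$ are immediate from the definitions. In the rows for (4) and $B_3$, the negative exponent in question must be some $q_m$ with $m>t$. This forces $t\le n-2$ and gives the factor $u_t^iU_t^-$. In the row for $B_1$ we have $t\ge s\ge1$, so $u_0$ is absent. Its two summands distinguish whether one of $a_1,\dots,a_{n-2}$ occurs.

The rows for parts (2) and (3) together contain all open monomials, and all closed monomials with $s\ge1$ and a negative exponent. Take this set for $n-1$, raise all indices by one, and allow any power of $a_0$. The result is exactly the two rows labelled (2). For $n=2$ those two rows give $\Sigma^{-1}a_0^la_\alpha^{-i}u_\alpha^{-j}$. So they agree with the recursive definition of part (2).

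For $n\ge3$, part (3) has $2+n+(n-2)=2n$ summands. For $n=2$, parts (2) and (3) together have four nonzero summands. Hence part (2) has $4+6+\dots+2(n-1)=n^2-n-2$ summands, and the total is
$$1+(n^2-n-2)+2n+(n-1)=n^2+2n-2.$$
With Theorem 1(a), this proves (a). Statement (b) is Theorem 1(c) for $r=0$.

For (c), Theorem 1(c) shows that $D(a_1)$ has a basis indexed by three sets:

- the closed monomials with $s\ge2$;
- the open monomials with $s\ge1$;
- the open monomials with $s=0$ and $t\ge1$, which span $B_2'$.

Both inclusions in (c) follow.

On $B_2'$, multiplication by $a_0$ raises $p_0$. When $p_0$ reaches zero, the interval becomes half-open and the class vanishes. So $B_2'$ is an $a_0$-power torsion $\mathbb F_2[a_0]$-submodule. Multiplication by $a_0$ permutes the classes $c(\mu)$ of the first set and the classes $\Sigma^{-1}\mu$ of the second set, since it does not change their intervals. By $(*)$, it acts bijectively on $D(a_1)/B_2'$.

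Let $R_\perp$ be the part of $R$ in degrees not involving $\lambda_0$. It meets $B_2'$ trivially, so
$$D(a_1)/B_2'\cong\big(D(a_1)\cap R_\perp\big)[a_0^{\pm1}].$$
The $C_2$-fixed point spectrum of $H$ is the $G/C_2$-spectrum $H\underline{\mathbb F}_2$, as its integer-graded homotopy Mackey functors show. By the adjunction between inflation and fixed points, $\varepsilon^*$ is a ring isomorphism onto $R_\perp$. It sends $a_0$ to $a_1$, so $D(a_1)\cap R_\perp=\varepsilon^*D(a_0,n-1)$. This proves (c). ∎

## 7. Why the three corrections are necessary

This section is not used in the proofs. Let $n\ge3$.

**The positive cone.** In [Y] it is defined as the sum of the groups $R_{d-V}$ with $V$ an actual representation, and is said to equal $P$. However, $R_{1-\lambda_0}=\mathbb F_2$, while $P$ is zero in that degree. The generator is $[a_\alpha u_0u_\alpha^{-1}]$, which Yan lists in part (4). So part (1) must mean the subring generated by the $a_i$ and $u_i$.

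**The block $B_1$.** As printed, its second summand contains no powers of $u_\alpha$. Let $f$ be the class of the squaring map $S^{\lambda_0}\to S^{\lambda_1}$. Then $fu_\alpha\ne0$, because $a_0fu_\alpha=a_1u_\alpha\neq0$. The corresponding monomial $a_0^{-1}a_1u_\alpha$ is missing from the printed list.

**The ideal $D(a_1)$.** In [Y], the formula of Theorem 2(c) is stated without the quotient by $B_2'$. Its right side vanishes in degree $\lambda_0-2$, because $R_{-2}=0$. Yet
$$\Sigma^{-1}\big(a_0^{-1}a_\alpha u_\alpha^{-1}\big)=a_1^m\cdot\Sigma^{-1}\big(a_0^{-1}a_1^{-m}a_\alpha u_\alpha^{-1}\big)\qquad(m\ge1)$$
is a nonzero element of $D(a_1)$ in that degree.

This can be checked independently. Cohomology with constant coefficients is the cohomology of the orbit space. So multiplication by $a_1^m$ into $R_{\lambda_0-2}$ is the restriction map
$$H^1\big(S(\lambda_0+m\lambda_1)/G;\mathbb F_2\big)\longrightarrow H^1\big(S(\lambda_0)/G;\mathbb F_2\big)=\mathbb F_2.$$
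It is onto, because the double cover $S(\lambda_0+m\lambda_1)/C_{2^{n-1}}$ restricts to the connected double cover of the circle $S(\lambda_0)/G$.

Accordingly, part (2) must be defined by Yan's explicit recursion [Y, Remark 2], as we have done, rather than as all basis elements of $D(a_1)$ outside $P$. By Theorem 1(c), the latter set consists of part (2), the basis of $B_2'$, and the basis elements of $B_1$ with $s\ge2$.

## References

[AMR] D. Ayala, A. Mazel-Gee, N. Rozenblyum, *Derived Mackey functors and $C_{p^n}$-equivariant cohomology*, arXiv:2105.02456.

[BD] S. Basu, P. Dey, *Equivariant cohomology for cyclic groups*, arXiv:2403.00362.

[BG] P. Balmer, M. Gallauer, *The geometry of permutation modules*, arXiv:2307.04398.

[BH] W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993.

[Ge] N. Georgakopoulos, *The $RO(C_4)$ cohomology of the infinite real projective space*, arXiv:2104.11407.

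[GM] J. O. Gómez, S. K. Miller, *Integral permutation twisted cohomology: one auspicious twist is all you need*, arXiv:2610.40602.

[HHR1] M. A. Hill, M. J. Hopkins, D. C. Ravenel, *On the nonexistence of elements of Kervaire invariant one*, Ann. of Math. 184 (2016), 1–262.

[HHR2] M. A. Hill, M. J. Hopkins, D. C. Ravenel, *The slice spectral sequence for the $C_4$ analog of real $K$-theory*, Forum Math. 29 (2017), 383–447.

[HK] P. Hu, I. Kriz, *Real-oriented homotopy theory and an analogue of the Adams–Novikov spectral sequence*, Topology 40 (2001), 317–399.

[SY] I. Sikora, G. Yan, *On the structure of the $RO(G)$-graded homotopy of $H\underline M$ for cyclic $p$-groups*, Algebr. Geom. Topol. 25 (2025), 2933–2980.

[Y] G. Yan, *The $RO(C_{2^n})$-graded homotopy of $H\underline{\mathbb F_2}$*, arXiv:2302.01490.

[Z] D. Zhang, *Complete $RO$-graded Tambara functor of $H\underline{\mathbb Z}$ for cyclic groups*, arXiv:2610.37885.
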